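\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\s}{{\bm s}}
\newcommand{\bj}{{\bm j}}
\newcommand{\ha}{{\mathbb H}}
\newcommand{\aha}{{\dot{\mathbb H}}}
\newcommand{\daha}{{\ddot{\mathbb H}}}
\newcommand{\Es}{{\mathscr E_{\bm s}}}
\newcommand{\Us}{{\mathscr U_{\bm s}}}
\newcommand{\Uf}{{\mathscr U^{\mathrm{fin}}_{\bm s}}}
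\newcommand{\Vl}{{V^{\otimes\ell}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sF}{\mathscr F}

\begin{document}

\title[A short proof of toroidal super Schur--Weyl duality]{A short proof of Schur--Weyl duality for quantum toroidal superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lu's duality between double affine Hecke algebras and quantum toroidal superalgebras of type $\mathfrak{gl}_{m|n}$. It needs no formula for the Drinfeld currents on tensor space, only the action of the Cartan generators of degree $\pm1$. The equivalence of categories is obtained at every level $\ell\le m+n-2$.

\medskip\noindent
{\bf Keywords:} quantum toroidal superalgebra, double affine Hecke algebra, Schur--Weyl duality, periodic tensor space
\end{abstract}

\maketitle

\section{Introduction}

Varagnolo and Vasserot \cite{VV96} found a Schur--Weyl duality between double affine Hecke algebras \cite{Che92} and quantum toroidal algebras \cite{GKV95}. Lu \cite[Theorem 3.3]{Lu} extended it to the quantum toroidal superalgebras of Bezerra and Mukhin \cite{BM}. The purpose of this paper is to prove Lu's theorem by a shorter route.

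\medskip

The toroidal duality is built on those for finite Hecke algebras \cite{Jim86,Moo03,Mit06} and affine Hecke algebras \cite{CP96,Fli,KL}. Its proofs in \cite{VV96,Lu} have two long steps. The first computes all Drinfeld currents on non-decreasing tensors. This is done with Lusztig's braid operators in \cite[Theorem 3.3]{VV96}, and with estimates for the coproducts of all current generators in \cite[Propositions 2.7 and 2.9]{Lu}. The second conjugates the resulting series by a rotation operator and by its square, which requires moving blocks of tensor factors past each other \cite[\S3.4]{VV96}, \cite[Proposition 4.3]{Lu}.

\medskip

We avoid both computations. The currents are generated by their zero modes and the Cartan generators $H_{i,\pm1}$. We show that each $H_{i,\pm1}$ is a sum of $R$-matrix conjugates of a diagonal matrix acting in one tensor factor (Proposition \ref{prop:h}). Only the coproduct of the Chevalley generators is used. It follows that $H_{i,\pm1}$ multiplies a non-decreasing tensor by a linear form in the Hecke generators $Y_p^{\mp1}$. Compatibility with rotation is then the defining relation $\pi Y_p\pi^{-1}=Y_{p+1}$ of the double affine Hecke algebra (Proposition \ref{prop:glue}). The signs and powers of $q$ produced by reordering tensors never have to be computed. For the converse, one test vector yields all the required relations.

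The argument treats all parity sequences and all values of the parameter $d$ at once. It gives the equivalence for $\ell\le m+n-2$, whereas \cite{VV96,Lu} assume $\ell<m+n-2$. This bound cannot be raised in general (Remark \ref{rem:sharp}). The converse uses the affine duality for infinite-dimensional modules. That version is stated as a remark in \cite{VV96,Lu}, and we prove it in Appendix \ref{app} by the method of Chari and Pressley \cite{CP96}.

\medskip

Several ideas are borrowed. Gluing affine actions around the Dynkin diagram, and testing the converse on tensors with distinct entries, come from \cite{VV96}. The formula in Proposition \ref{prop:h} is the first-order term of formulas in \cite{VV96,Lu}; our contribution is its proof and the fact that it suffices. Generators of low degree play a similar role for affine Yangians \cite{Gua05,GJU}. The sum \eqref{eq:Theta} is a multiplicative analogue of the formula defining Drinfeld's functor \cite{Dri86}, and has the shape of a relative trace for Hecke algebras \cite{Jon90}. Tensor space with a basis indexed by $\Z^\ell$ is standard in the theory of affine $q$-Schur algebras \cite{Gre99,VV99}.

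\section{Preliminaries}

Let $m\ne n$ be nonnegative integers with $\ka=m+n\ge4$, and let $\ell\ge1$. Put $\hat I=\Z/\ka\Z$ and $I=\{1,\dots,\ka-1\}\subset\hat I$. Let $q,d\in\C^\times$, where $q$ is not a root of unity, and put $q_1=dq^{-1}$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$.

A \emph{parity sequence} $\s=(s_1,\dots,s_\ka)$ has $m$ entries $1$ and $n$ entries $-1$. We fix one and extend it $\ka$-periodically. Define $\mu:\Z\to\Z$ by $\mu(0)=0$ and $\mu(i)-\mu(i-1)=s_i$, so that $\mu(i+\ka)=\mu(i)+m-n$. We write $[x,x']_a=xx'-(-1)^{|x||x'|}ax'x$ and $[x,x']=[x,x']_1$. Tensor products of operators obey the sign rule. Modules and their morphisms are taken over the underlying associative algebras.

\subsection{Double affine Hecke algebras}

The Hecke algebra $\ha$ has generators $g_1,\dots,g_{\ell-1}$, subject to the braid relations and $(g_p-q)(g_p+q^{-1})=0$. It is semisimple. The affine Hecke algebra $\aha_X$ is generated by $\ha$ and commuting invertible elements $X_1,\dots,X_\ell$, with
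\begin{equation}\label{eq:aha}
g_pX_pg_p=X_{p+1},\qquad g_iX_p=X_pg_i\quad(p\ne i,i+1).
\end{equation}
Multiplication $\C[X_1^{\pm1},\dots,X_\ell^{\pm1}]\ot\ha\to\aha_X$ is bijective. Put $\pi=X_1g_1\cdots g_{\ell-1}$.

Let $\aha_y$ be a second copy of this algebra, with $y_p$ in place of $X_p$. Given $\zeta\in\C^\times$, define $y_p$ for all $p\in\Z$ by $y_{p+\ell}=\zeta^{-1}y_p$.

\begin{dfn}[{\cite{Che92}, see \cite[\S\S1.1, 1.3]{VV96}}]
The \emph{double affine Hecke algebra} $\daha$ is generated by $\aha_X$ and $\aha_y$, with their copies of $\ha$ identified, subject to
\begin{equation}\label{eq:daha}
\pi y_p=y_{p+1}\pi\qquad(1\le p\le\ell).
\end{equation}
\end{dfn}

Relation \eqref{eq:daha} then holds for all $p\in\Z$. The generators used in \cite{VV96,Lu} are $T_p=qg_p$, $X_p$, $Y_p=y_p^{-1}$ and $Q=q^{\ell-1}\pi$.

\subsection{Quantum toroidal superalgebras}

Define matrices $(a_{ij})$ and $(m_{ij})$ indexed by $\hat I$ by
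\[
a_{ii}=s_i+s_{i+1},\qquad a_{i,i+1}=a_{i+1,i}=-s_{i+1},\qquad m_{i+1,i}=-m_{i,i+1}=s_{i+1},
\]
with all other entries zero. The central element $C$ of \cite{BM,Lu} acts as $1$ on all modules in the theorem, so we set $C=1$ from the start.

\begin{dfn}[{\cite[\S4.1]{BM}}]\label{def:E}
The superalgebra $\Es$ has generators $E_{i,r},F_{i,r}$ ($r\in\Z$) of parity $|i|=(1-s_is_{i+1})/2$, and mutually commuting even generators $K_i^{\pm1}$, $H_{i,r}$ ($r\ne0$), where $i\in\hat I$. Put $E_i(z)=\sum_rE_{i,r}z^{-r}$, $F_i(z)=\sum_rF_{i,r}z^{-r}$ and
\[
\sum_{r\in\Z}K^\pm_{i,r}z^{-r}=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Big).
\]
The relations are
\begin{gather}
K_iE_{j,r}K_i^{-1}=q^{a_{ij}}E_{j,r},\qquad K_iF_{j,r}K_i^{-1}=q^{-a_{ij}}F_{j,r},\notag\\
[H_{i,r},E_{j,r'}]=\tfrac{[ra_{ij}]}{r}\,d^{-rm_{ij}}E_{j,r+r'},\qquad
[H_{i,r},F_{j,r'}]=-\tfrac{[ra_{ij}]}{r}\,d^{-rm_{ij}}F_{j,r+r'},\label{eq:HE}\\
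[E_{i,r},F_{j,r'}]=\delta_{ij}\,\frac{K^+_{i,r+r'}-K^-_{i,r+r'}}{q-q^{-1}},\label{eq:EF}
\end{gather}
and, for $(G,\epsilon)=(E,1)$ and $(G,\epsilon)=(F,-1)$,
\begin{align*}
&[G_i(z),G_j(w)]=0&&(a_{ij}=0),\\
&(d^{m_{ij}}z-q^{\epsilon a_{ij}}w)G_i(z)G_j(w)=(-1)^{|i||j|}(d^{m_{ij}}q^{\epsilon a_{ij}}z-w)G_j(w)G_i(z)&&(a_{ij}\ne0),\\
&\mathrm{Sym}_{z_1,z_2}\llbracket G_i(z_1),\llbracket G_i(z_2),G_{i\pm1}(w)\rrbracket\rrbracket=0&&(a_{ii}\ne0),\\
&\mathrm{Sym}_{z_1,z_2}\llbracket G_i(z_1),\llbracket G_{i+1}(w_1),\llbracket G_i(z_2),G_{i-1}(w_2)\rrbracket\rrbracket\rrbracket=0&&(a_{ii}=0).
\end{align*}
Here $G_i$ has weight $\epsilon\alpha_i$, $(\alpha_i,\alpha_j)=a_{ij}$, and $\llbracket x,x'\rrbracket=[x,x']_{q^{-(\beta,\beta')}}$ for $x,x'$ of weights $\beta,\beta'$.
\end{dfn}

The additional relations of \cite{BM} for $mn=2$ do not occur, because $\ka\ge4$. Write $E_i=E_{i,0}$ and $F_i=F_{i,0}$. We shall use two features of this presentation.
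\begin{enumerate}
\item[(P1)] Each relation involves at most three nodes of $\hat I$.
\item[(P2)] Let $j$ be either neighbour of $i$. Relations \eqref{eq:HE} and \eqref{eq:EF} for the nodes $i,j$ express every generator at the node $i$ through $E_i$, $F_i$, $K_i^{\pm1}$ and $H_{j,\pm1}$.
\end{enumerate}
Indeed, $a_{ji}\ne0$, so commutators with $H_{j,\pm1}$ produce all $E_{i,r}$ and $F_{i,r}$. Then \eqref{eq:EF} gives the $K^\pm_{i,r}$, and hence the $H_{i,r}$.

\subsection{Quantum affine superalgebras}

The \emph{quantum loop superalgebra} $\Us$ is given by Definition \ref{def:E} with $d=1$, keeping only the generators and relations whose nodes lie in $I$. Its generators are written $x^+_{i,r},x^-_{i,r},h_{i,r},t_i$ instead of $E_{i,r},F_{i,r},H_{i,r},K_i$. The elements $e_i=x^+_{i,0}$, $f_i=x^-_{i,0}$ and $t_i^{\pm1}$ ($i\in I$) generate a subalgebra $\Uf$. Put $t_0=(t_1\cdots t_{\ka-1})^{-1}$ and, for $1<j<\ka$,
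\begin{equation}\label{eq:e0}
\begin{aligned}
u^-_1&=x^-_{1,1},&\qquad u^-_j&=[f_j,u^-_{j-1}]_{q^{-s_j}},&\qquad e_0&=(-1)^ns_\ka\,u^-_{\ka-1}t_0,\\
u^+_1&=x^+_{1,-1},&u^+_j&=[u^+_{j-1},e_j]_{q^{s_j}},&f_0&=s_\ka\,t_0^{-1}u^+_{\ka-1}.
\end{aligned}
\end{equation}

We use Yamane's theorem \cite[Theorem 8.5.1]{Yam99}; see also \cite[\S3.3]{BM} and \cite[Theorem 5.2]{Zha14}. It says that $e_i,f_i,t_i^{\pm1}$ ($i\in\hat I$) are Drinfeld--Jimbo generators of $\Us$. That is, $\Us$ is presented by the commutativity of the $t_i$, the relation $t_0t_1\cdots t_{\ka-1}=1$, the relations
\[
t_ie_jt_i^{-1}=q^{a_{ij}}e_j,\qquad t_if_jt_i^{-1}=q^{-a_{ij}}f_j,\qquad [e_i,f_j]=\delta_{ij}\frac{t_i-t_i^{-1}}{q-q^{-1}},
\]
and the Serre relations, which include $[e_i,e_j]=[f_i,f_j]=0$ for $a_{ij}=0$. The normalization \eqref{eq:e0} is that of \cite{Lu}. The coproduct is
\[
\Delta(e_i)=e_i\ot t_i+1\ot e_i,\qquad\Delta(f_i)=f_i\ot1+t_i^{-1}\ot f_i,\qquad\Delta(t_i)=t_i\ot t_i.
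\]

For $0\le k<\ka$ put $\s[k]=(s_{k+1},\dots,s_{k+\ka})$. If $k<i,j<k+\ka$, then either $a_{ij}=0$ or $m_{ij}=\mu(i)-\mu(j)$. Hence the substitution
\begin{equation}\label{eq:subst}
(E_{i,r},F_{i,r},H_{i,r})=q^{r\mu(k)}d^{-r\mu(i)}\,(x^+_{i-k,r},x^-_{i-k,r},h_{i-k,r}),\qquad K_i=t_{i-k}\qquad(k<i<k+\ka)
\end{equation}
turns the relations of $\Es$ that avoid the node $k$ into the defining relations of $\mathscr U_{\s[k]}$.

An $\Es$-module has \emph{trivial central charge} if $K_0\cdots K_{\ka-1}$ acts as $1$. Such a module carries two actions of $\Us$. The \emph{vertical} action is given by \eqref{eq:subst} with $k=0$. In the \emph{horizontal} action, $e_i,f_i,t_i$ act as $E_i,F_i,K_i$ for all $i\in\hat I$ \cite[\S4]{BM}. The two actions agree on $\Uf$. By (P2), together they generate the action of $\Es$.

\subsection{Representations on tensor space}

Let $V=V_\s$ have basis $v_1,\dots,v_\ka$ with $|v_j|=(1-s_j)/2$. The vector representation of $\Us$ on $V(\xi)=\C[\xi^{\pm1}]\ot V$ is $\C[\xi^{\pm1}]$-linear. Define $v_j$ for all $j\in\Z$ by $v_{j+\ka}=\xi^{-1}v_j$. Then the action is
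\begin{equation}\label{eq:vector}
e_iv_{j+1}=\delta_{ij}v_j,\qquad f_iv_j=\delta_{ij}s_jv_{j+1},\qquad t_iv_j=q^{s_j(\delta_{ij}-\delta_{i+1,j})}v_j\qquad(i\in\hat I,\ j\in\Z),
\end{equation}
where the Kronecker symbols are read modulo $\ka$. For $x\in\Us$, let $\bar x\in\operatorname{End}V$ be its action at $\xi=1$. On $V(\bm\xi)=V(\xi_1)\ot\cdots\ot V(\xi_\ell)$ we have $e_0=\sum_p\xi_pA_p$ and $f_0=\sum_p\xi_p^{-1}B_p$, where
\[
A_p=1^{\ot(p-1)}\ot\bar e_0\ot\bar t_0^{\,\ot(\ell-p)},\qquad B_p=(\bar t_0^{\,-1})^{\ot(p-1)}\ot\bar f_0\ot1^{\ot(\ell-p)}.
\]
These are the operators $\mathsf f_{\theta,p}$ and $s_\ka\mathsf e_{\theta,p}$ of \cite{Lu}. We write $v_\bj=v_{j_1}\ot\cdots\ot v_{j_\ell}$.

Define $R\in\operatorname{End}(V\ot V)$ by
\begin{equation}\label{eq:R}
R(v_a\ot v_b)=\begin{cases}
s_aq^{s_a}\,v_a\ot v_a&(a=b),\\
(-1)^{|v_a||v_b|}\,v_b\ot v_a&(a<b),\\
(-1)^{|v_a||v_b|}\,v_b\ot v_a+(q-q^{-1})\,v_a\ot v_b&(a>b),
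\end{cases}
\end{equation}
and let $R_p$ be $R$ acting in the factors $p,p+1$ of $\Vl$. Then $g_p\mapsto R_p$ is an action of $\ha$ that commutes with $\Uf$ \cite{Jim86,Moo03,Mit06,KL}. Moreover,
\begin{equation}\label{eq:AB}
A_pR_p=R_pA_{p+1},\qquad B_{p+1}R_p=R_pB_p.
\end{equation}
It is enough to check this for $\ell=2$. Both sides of the first identity send $v_a\ot v_1$ to $(-1)^{|v_1||v_a|}q^{s_\ka\delta_{a\ka}}v_\ka\ot v_a$ and kill the other basis vectors. Both sides of the second send $v_\ka\ot v_a$ to $s_\ka(-1)^{|v_1||v_a|}q^{s_1\delta_{a1}}v_a\ot v_1$ and kill the other basis vectors.

A $\Uf$-module has \emph{level $\ell$} if it is a direct sum of modules isomorphic to submodules of $\Vl$. As $\Vl$ is completely reducible \cite{Moo03,Mit06}, this is the semisimple category used in \cite[Remark 3.4]{Lu}. The level of a module over $\Us$ or $\Es$ is that of its restriction to $\Uf$.

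Let $\ve_1,\dots,\ve_\ka$ be the standard basis of $\Z^\ka$. For $\la\in\Z^\ka$ with sum $\ell$, let $N_\la$ be the subspace of a module $N$ on which each $t_i$ acts by $q^{s_i\la_i-s_{i+1}\la_{i+1}}$. Since $m\ne n$, these eigenvalues determine $\la$. A module of level $\ell$ is the sum of the $N_\la$ with $\la$ in the finite set $\mathcal P_\ell=\{\la\in\Z_{\ge0}^\ka:\sum_i\la_i=\ell\}$. So on an $\Es$-module of level $\ell$ with trivial central charge, the vertical and horizontal $e_i,f_i$ are nilpotent. Such a module is therefore automatically \emph{integrable} in the sense of \cite{Lu}.

\section{Super Schur--Weyl duality}

\subsection{The finite and affine cases}

For a right $\ha$-module $M$, let $\cJ(M)$ be the $\Uf$-module $M\ot_\ha\Vl$. Call $v_\bj\in\Vl$ \emph{regular} if $j_1,\dots,j_\ell$ are distinct. By the second line of \eqref{eq:R}, the standard basis of $\ha$, which consists of invertible elements, sends an increasing tensor to its $\ell!$ rearrangements, up to sign. So a regular $v_\bj$ of weight $\la$ freely generates the $\ha$-module $(\Vl)_\la$, and
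\begin{equation}\label{eq:regular}
M\longrightarrow\cJ(M)_\la,\quad w\longmapsto w\ot v_\bj,\quad\text{is bijective.}
\end{equation}

\begin{thm}[{cf.\ \cite{Moo03,Mit06,CP96,Fli,KL}}]\label{thm:affine}
\leavevmode
\begin{enumerate}
\item For every right $\aha_X$-module $M$, the formulas
\begin{equation}\label{eq:affine}
e_0(w\ot v)=\sum_pwX_p\ot A_pv,\qquad f_0(w\ot v)=\sum_pwX_p^{-1}\ot B_pv
\end{equation}
make $\cJ(M)$ a $\Us$-module $\cF_X(M)$ of level $\ell$.
\item If $\ell<\ka$, then $\cJ$ is an equivalence from right $\ha$-modules to $\Uf$-modules of level $\ell$.
\item If $\ell<\ka$, then every extension to $\Us$ of the action on $\cJ(M)$ is given by \eqref{eq:affine} for a unique extension to $\aha_X$ of the action on $M$. A map $\cJ(\phi)$ between two such modules is $\Us$-linear if and only if $\phi$ is $\aha_X$-linear.
\end{enumerate}
\end{thm}

The cited papers treat finite-dimensional modules. A proof of the version stated here is in Appendix \ref{app}. We write $\cF_y$ for the same construction applied to $\aha_y$.

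\subsection{The toroidal case}

The following statement contains \cite[Theorem 3.3]{Lu}.

\begin{thm}\label{thm:main}
Let $\ka\ge4$ and $\zeta=q_1^{n-m}$.
\begin{enumerate}
\item For every right $\daha$-module $M$, the space $M\ot_\ha\Vl$ has a unique structure of $\Es$-module with trivial central charge whose vertical restriction is $\cF_y(M)$ and whose horizontal restriction is $\cF_X(M)$. This defines a functor $\sF$ from right $\daha$-modules to integrable $\Es$-modules of level $\ell$ with trivial central charge.
\item If $\ell\le\ka-2$, then $\sF$ is an equivalence between these categories.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:sharp}
Part 2 fails for $n=0$ and $\ell=\ka-1$ whenever $\zeta\ne q^{2\ell}$. When $n=0$, the reflection $i\mapsto-i$ of $\hat I$ identifies the toroidal algebras with parameters $d$ and $d^{-1}$. Pull back along it a nonzero module of level $1$, which exists by part 1. The result is a sum of copies of $V^*\cong\Lambda_q^{\ka-1}V$ over $\Uf$, so it has level $\ka-1$. If it were $\sF(M)$, every $g_p$ would act on $M$ as $-q^{-1}$. Then $\pi y_1\pi^{-1}=y_2=q^{-2}y_1$ on $M$. This gives $\zeta^{-1}y_1=\pi^\ell y_1\pi^{-\ell}=q^{-2\ell}y_1$, a contradiction.
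\end{rem}

\section{Proof of the main result}

We first compute $h_{i,\pm1}$ on tensor space. We then construct an action of a quantum loop superalgebra for each deleted node, and show that these actions agree where they overlap.

\subsection{The Cartan generators of degree \texorpdfstring{$\pm1$}{1 and -1}}

\begin{prop}\label{prop:h}
Let $i\in I$, $r=\pm1$ and $1\le j_1\le\dots\le j_\ell\le\ka$. In $V(\bm\xi)$ we have
\[
h_{i,r}v_\bj=\Big(s_iq^{r\mu(i-1)}\sum_{p:\,j_p=i}\xi_p^r-s_{i+1}q^{r\mu(i+1)}\sum_{p:\,j_p=i+1}\xi_p^r\Big)v_\bj.
\]
\end{prop}

\begin{proof}
Let $r=1$. The elements $h_{i,1}$ are obtained from $u^-_{\ka-1}=(-1)^ns_\ka e_0t_0^{-1}$ by the recursion
\begin{equation}\label{eq:chain}
u^-_{j-1}=s_jq^{s_j}\,t_j^{-1}[e_j,u_j^-],\qquad h_{i,1}=t_i^{-1}[e_i,x^-_{i,1}],\qquad x^-_{i+1,1}=s_{i+1}[h_{i,1},f_{i+1}],
\end{equation}
where $u_1^-=x^-_{1,1}$. The last two identities are cases of \eqref{eq:EF} and \eqref{eq:HE}. For the first, note that $[e_j,u^-_{j-1}]=0$ and $t_ju^-_{j-1}=q^{s_j}u^-_{j-1}t_j$. Hence
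\[
[e_j,u^-_j]=[e_j,f_j]\,u^-_{j-1}-q^{-s_j}u^-_{j-1}\,[e_j,f_j]=s_jq^{-s_j}t_ju^-_{j-1}.
\]
On a single $V(\xi)$ the recursion gives $u^-_jv_1=s_1\cdots s_jq^{s_1}\xi v_{j+1}$. By induction on $i$ it then gives $x^-_{i,1}=q^{\mu(i)}\xi f_i$ and $h_{i,1}=q^{\mu(i)}\xi\,t_i^{-1}[e_i,f_i]$. This is the claim for $\ell=1$.

For general $\ell$ and $L\in\operatorname{End}V$, define a $\C[\bm\xi^{\pm1}]$-linear operator on $V(\bm\xi)=\C[\bm\xi^{\pm1}]\ot\Vl$ by
\begin{equation}\label{eq:Theta}
\Theta(L)=\sum_{p=1}^\ell\xi_p\,S_p^{-1}(L\ot1^{\ot(\ell-1)})S_p,\qquad S_p=R_1R_2\cdots R_{p-1}.
\end{equation}
Call a homogeneous $x\in\Us$ \emph{local} if it acts on $V(\bm\xi)$ as $\Theta(\bar x)$. By \eqref{eq:AB} we have $A_p=S_p^{-1}A_1S_p$, so $e_0t_0^{-1}$ is local. For $j\in I$, the operators $e_j,f_j,t_j$ commute with every $S_p$, and on $V\ot V^{\ot(\ell-1)}$ we have
\begin{align*}
(t_j\ot t_j)^{-1}[e_j\ot t_j+1\ot e_j,\ L\ot1]&=t_j^{-1}[e_j,L]\ot1,\\
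[L\ot1,\ f_j\ot1+t_j^{-1}\ot f_j]&=[L,f_j]\ot1\qquad\text{if $L$ is diagonal.}
\end{align*}
Thus each step of \eqref{eq:chain} preserves locality, and $h_{i,1}$ is local.

Since $\bj$ is non-decreasing, \eqref{eq:R} shows that $S_pv_\bj$ is a multiple of a basis tensor with first factor $v_{j_p}$. So $\Theta(L)v_\bj=\sum_p\xi_pL_{j_p}v_\bj$ for $L=\operatorname{diag}(L_1,\dots,L_\ka)$. Taking $L=\bar h_{i,1}$ proves the claim.

The case $r=-1$ is the mirror image. The recursion starts from $u^+_{\ka-1}=s_\ka t_0f_0$ and reads
\[
u^+_{j-1}=s_j\,t_j[u^+_j,f_j],\qquad h_{i,-1}=t_i[x^+_{i,-1},f_i],\qquad x^+_{i+1,-1}=s_{i+1}[e_{i+1},h_{i,-1}].
\]
On $V(\xi)$ it gives $u_j^+v_{j+1}=q^{-s_1}\xi^{-1}v_1$, then $x^+_{i,-1}=q^{-\mu(i)}\xi^{-1}e_i$ and $h_{i,-1}=q^{-\mu(i)}\xi^{-1}t_i[e_i,f_i]$. Replace $\Theta(L)$ by $\sum_p\xi_p^{-1}(S'_p)^{-1}(1^{\ot(\ell-1)}\ot L)S'_p$, where $S'_p=R_{\ell-1}\cdots R_p$. Now $t_0f_0$ is local by \eqref{eq:AB}. Locality is preserved because $\Delta(t_j)[1\ot L,\Delta(f_j)]=1\ot t_j[L,f_j]$ and, for diagonal $L$, $[\Delta(e_j),1\ot L]=1\ot[e_j,L]$. Finally, $S'_pv_\bj$ is a multiple of a basis tensor with last factor $v_{j_p}$.
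\end{proof}

\subsection{Independence of the deleted node}

Let $M$ be a right $\daha$-module, with $\zeta=q_1^{n-m}$, and put
\[
\Omega=\aha_X\ot_\ha\Vl=V(X_1)\ot\cdots\ot V(X_\ell),\qquad N=M\ot_\ha\Vl=M\ot_{\aha_X}\Omega.
\]
The left $\aha_X$-module $\Omega$ has the basis $v_\bj$, $\bj\in\Z^\ell$, and $X_p$ lowers $j_p$ by $\ka$. The action $\cF_X(M)$ on $N$ is induced by the action \eqref{eq:vector} on the factors of $\Omega$. For $0\le k<\ka$, let $\Omega_k\subset\Omega$ be the span of the $v_\bj$ with all entries in $\{k+1,\dots,k+\ka\}$. Subtracting $k$ from all indices identifies $\Omega_k$ with $V_{\s[k]}^{\ot\ell}$.

Call a sequence of integers $\bj=(j_p)_{p\in\Z}$ \emph{periodic} if $j_p\le j_{p+1}$ and $j_{p+\ell}=j_p+\ka$ for all $p$. For such a sequence put $v_\bj=v_{j_1}\ot\cdots\ot v_{j_\ell}$ and $\bj^+=(j_{p+1})_{p\in\Z}$.

\begin{lem}\label{lem:window}
\leavevmode
\begin{enumerate}
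\item The inclusion $\Omega_k\subset\Omega$ induces a bijection $M\ot_\ha V_{\s[k]}^{\ot\ell}\to N$. For $i\in I$, it carries $e_i,f_i,t_i$ to the operators $e_{k+i},f_{k+i},t_{k+i}$ of $\cF_X(M)$.
\item If $\bj$ is periodic, then $\pi v_{\bj^+}\in\C^\times v_\bj$.
\end{enumerate}
\end{lem}

\begin{proof}
We compute $g_p$ on adjacent factors $v_a\ot v_b$ with $a\le b\le a+\ka$. As $g_p$ commutes with $X_pX_{p+1}$ and with the other $X$'s, we may assume that $\ell=2$ and $1\le a\le\ka$. If $b\le\ka$, then \eqref{eq:R} applies. Otherwise $g_1X_2^{-1}=X_1^{-1}g_1^{-1}$ gives
\[
g_1(v_a\ot v_b)=X_1^{-1}R^{-1}(v_a\ot v_{b-\ka})=\begin{cases}(-1)^{|v_a||v_b|}\,v_b\ot v_a&(b<a+\ka),\\ s_aq^{-s_a}\,v_b\ot v_a&(b=a+\ka).\end{cases}
\]
In every case $g_p$ exchanges the two factors up to a nonzero scalar. So $g_1\cdots g_{\ell-1}$ moves the last factor $v_{j_1+\ka}$ of $v_{\bj^+}$ to the front, where $X_1$ turns it into $v_{j_1}$. This proves (2).

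We also see that the first two lines of \eqref{eq:R} describe $g_p$ on $\Omega_k$. The third follows from the quadratic relation. So $\Omega_k\cong V_{\s[k]}^{\ot\ell}$ as an $\ha$-module. The basis of $\Omega_k$ is a basis of $\Omega$ over $\C[X_1^{\pm1},\dots,X_\ell^{\pm1}]$. Hence $\Omega=\aha_X\ot_\ha\Omega_k$, which gives the bijection in (1). The assertion about $e_i,f_i,t_i$ is read off from \eqref{eq:vector}.
\end{proof}

Apply $\cF_y$ to $M$ with the parity sequence $\s[k]$. By Lemma \ref{lem:window}(1), this gives an action of $\mathscr U_{\s[k]}$ on $N$. Through \eqref{eq:subst} we obtain operators
\begin{equation}\label{eq:ops}
E^{(k)}_{i,r},\quad F^{(k)}_{i,r},\quad H^{(k)}_{i,r},\quad K_i^{(k)}\qquad(i\in\hat I\setminus\{k\})
\end{equation}
on $N$. They satisfy all relations of $\Es$ that avoid the node $k$.

\begin{prop}\label{prop:glue}
For each $i\in\hat I$, the operators \eqref{eq:ops} do not depend on the choice of $k\ne i$.
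\end{prop}

\begin{proof}
By Lemma \ref{lem:window}(1), $E^{(k)}_{i,0},F^{(k)}_{i,0},K_i^{(k)}$ are the operators $e_i,f_i,t_i$ of $\cF_X(M)$, whatever $k$ is.

Next let $r=\pm1$. For $i\in\Z$ and periodic $\bj$, put
\begin{equation}\label{eq:eta}
\eta_{i,r}(\bj)=d^{-r\mu(i)}\Big(s_iq^{r\mu(i-1)}\sum_{p:\,j_p=i}y_p^r-s_{i+1}q^{r\mu(i+1)}\sum_{p:\,j_p=i+1}y_p^r\Big),
\end{equation}
where $p$ runs over $\Z$. Replacing $i$ by $i+\ka$ multiplies this by $(q_1^{m-n}\zeta)^{-r}=1$, so it depends only on the class of $i$ in $\hat I$. We claim that, for $i\ne k$ and every periodic $\bj$,
\begin{equation}\label{eq:H}
H^{(k)}_{i,r}(w\ot v_\bj)=w\,\eta_{i,r}(\bj)\ot v_\bj\qquad\text{for all }w\in M.
\end{equation}
Suppose first that $j_0\le k<j_1$, that is, $v_\bj\in\Omega_k$. Represent $i$ by an integer with $k<i<k+\ka$. Then only $1\le p\le\ell$ contribute to \eqref{eq:eta}, and \eqref{eq:H} is Proposition \ref{prop:h} for $\s[k]$ with $\xi_p=y_p$, rescaled by \eqref{eq:subst}.

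In general, \eqref{eq:daha} gives $\eta_{i,r}(\bj)\pi=\pi\eta_{i,r}(\bj^+)$. By Lemma \ref{lem:window}(2), \eqref{eq:H} therefore holds for $\bj$ if and only if it holds for $\bj^+$. Every periodic sequence has a shift with $j_0\le k<j_1$, so the claim follows. The vectors $w\ot v_\bj$ with $\bj$ periodic span $N$, because non-decreasing tensors generate $\Vl$ over $\ha$. Hence $H^{(k)}_{i,\pm1}$ does not depend on $k$.

Now let $k,k'\ne i$. If some neighbour of $i$ differs from both $k$ and $k'$, then (P2) shows that all operators at the node $i$ agree for $k$ and $k'$. Otherwise $\{k,k'\}=\{i-1,i+1\}$. In that case compare each of them with the node $i+2$, which lies outside $\{i-1,i,i+1\}$ since $\ka\ge4$.
\end{proof}

\subsection{Proof of part 1}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let each generator of $\Es$ act on $N$ by the common value of the operators \eqref{eq:ops}. By (P1) and $\ka\ge4$, every defining relation avoids some node $k$, and so it holds. The vertical action is $\cF_y(M)$, by the construction with $k=0$. The zero modes are those of $\cF_X(M)$, by Lemma \ref{lem:window}(1). In particular $N$ has trivial central charge and level $\ell$, and hence is integrable. Uniqueness and functoriality follow because the vertical and horizontal actions generate the action of $\Es$.
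\end{proof}

\subsection{Proof of part 2}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Theorem \ref{thm:affine}, a morphism $\sF(M)\to\sF(M')$ is $\cJ(\phi)$ for a unique $\phi$, and this $\phi$ is linear over both $\aha_X$ and $\aha_y$. So $\sF$ is fully faithful.

Let $N$ be an $\Es$-module of level $\ell$ with trivial central charge. By Theorem \ref{thm:affine}(2) we may assume that $N=\cJ(M)$. By Theorem \ref{thm:affine}(3), the $\ha$-module $M$ carries actions of $\aha_X$ and $\aha_y$ such that $N$ is $\cF_X(M)$ horizontally and $\cF_y(M)$ vertically. It remains to prove \eqref{eq:daha} on $M$, since then $N=\sF(M)$ by the uniqueness in part 1.

Put $v=v_1\ot v_2\ot\cdots\ot v_\ell$ and $v'=\pm v_2\ot\cdots\ot v_\ell\ot v_\ka$, with the sign chosen so that $g_1\cdots g_{\ell-1}v'=A_1v$. Then $E_0(w\ot v)=w\pi\ot v'$. Both tensors are non-decreasing, so Proposition \ref{prop:h} and \eqref{eq:subst} give, for $i\in I$,
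\begin{equation}\label{eq:test}
[H_{i,1},E_0](w\ot v)=d^{-\mu(i)}\,w\big(s_iq^{\mu(i-1)}D_i-s_{i+1}q^{\mu(i+1)}D_{i+1}\big)\ot v'.
\end{equation}
Here the $D_a$ are the following right operators on $M$:
\[
D_1=-y_1\pi,\qquad D_a=\pi y_{a-1}-y_a\pi\ \ (1<a\le\ell),\qquad D_a=0\ \ (\ell<a<\ka),\qquad D_\ka=\pi y_\ell.
\]
By \eqref{eq:HE}, the left side of \eqref{eq:test} equals $[a_{i0}]\,d^{-m_{i0}}E_{0,1}(w\ot v)$.

For $1<i<\ka-1$ this is zero, so by \eqref{eq:regular} $D_i$ is a scalar multiple of $D_{i+1}$. But $D_{\ka-1}=0$, because $\ell<\ka-1$. Hence $D_2=\dots=D_{\ka-1}=0$, which gives \eqref{eq:daha} for $p<\ell$.

For $i=1$ and $i=\ka-1$, the scalar $[a_{i0}]d^{-m_{i0}}$ equals $-s_1d^{-s_1}$ and $-s_\ka d^{s_\ka}$, respectively. These two cases of \eqref{eq:test} now read
\[
wy_1\pi\ot v'=E_{0,1}(w\ot v)=q_1^{n-m}\,w\pi y_\ell\ot v'.
\]
By \eqref{eq:regular} we get $\pi y_\ell=\zeta^{-1}y_1\pi$, which is \eqref{eq:daha} for $p=\ell$.
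\end{proof}

\appendix
\section{The affine duality for arbitrary modules}\label{app}

We prove Theorem \ref{thm:affine}, following the plan of \cite[\S4]{CP96}. For $\ell<\ka$ put $\omega=\ve_1+\dots+\ve_\ell$.

\begin{lem}\label{lem:spread}
Let $\ell<\ka$, and let $N,N'$ be $\Uf$-modules that are sums of weight spaces with weights in $\mathcal P_\ell$. Let $Z:N\to N'$ be a linear map of weight $\gamma\in\{0,\ve_\ka-\ve_1\}$ that commutes up to sign with each $f_i$, $i\in I$. If $ZN_\omega=0$, then $Z=0$.
\end{lem}

\begin{proof}
If exactly one of $\la_i,\la_{i+1}$ is zero, then on vectors of weight $\la$ the bracket $[e_i,f_i]$ is a nonzero scalar and one of its two terms vanishes. Therefore:
\begin{enumerate}
\item[(a)] if $\la_i=0<\la_{i+1}$, then $N_\la=f_iN_{\la+\ve_i-\ve_{i+1}}$;
\item[(b)] if $\la_i>0=\la_{i+1}$, then $f_i$ is injective on $N'_\la$.
\end{enumerate}
Suppose that $ZN_\la\ne0$. Applying (a) repeatedly, we may assume that $\la$ has support $\{1,\dots,k\}$. Choose such a $\la$ with $k$ maximal. As $\la\ne\omega$, we have $k<\ell$, and there is a largest $j$ with $\la_j\ge2$. The entries of $\la+\gamma$ in positions $j,\dots,k+1$ are $(c,1,\dots,1,0)$ with $c>0$. By (b), $f_jf_{j+1}\cdots f_k$ is injective on $N'_{\la+\gamma}$. Hence $Z$ is nonzero in weight $\la-\ve_j+\ve_{k+1}$, contradicting the maximality of $k$.
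\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
(1) The formulas define an action on $M\ot_\C\Vl$, obtained from $V(\bm\xi)$ by setting $\xi_p=X_p$. We check that $e_0(wg_i\ot v)$ and $e_0(w\ot R_iv)$ agree in $\cJ(M)$. The terms with $p\ne i,i+1$ agree one by one. By \eqref{eq:aha} and \eqref{eq:AB}, the other two terms of $e_0(wg_i\ot v)$ add up to
\begin{multline*}
wX_i\ot R_iA_{i+1}v+wX_{i+1}\ot\big(R_i^{-1}A_i+(q-q^{-1})A_{i+1}\big)v\\
=wX_i\ot A_iR_iv+wX_{i+1}\ot A_{i+1}R_iv,
\end{multline*}
as required. For $f_0$, replace $(X_i,X_{i+1},A_i,A_{i+1})$ by $(X_{i+1}^{-1},X_i^{-1},B_{i+1},B_i)$. Finally, $M$ is a direct sum of $\ha$-modules $\epsilon\ha$ with $\epsilon$ idempotent, and $\cJ(\epsilon\ha)=\epsilon\Vl$. So $\cJ(M)$ has level $\ell$.

(2) Let $\bj$ be a rearrangement of $(1,\dots,\ell)$ and let $1\le i<\ell$. By \eqref{eq:vector},
\begin{equation}\label{eq:swap}
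f_ie_iv_\bj\in\C v_\bj+\C^\times v_{\bj'},
\end{equation}
where $\bj'$ is $\bj$ with the values $i$ and $i+1$ exchanged. For $v=v_1\ot\cdots\ot v_\ell$, this says that $f_ie_iv\in(\C+\C^\times g_i)v$. So by \eqref{eq:regular}, a morphism $\cJ(M)\to\cJ(M')$ restricts in weight $\omega$ to an $\ha$-linear map $\phi:M\to M'$. The morphism equals $\cJ(\phi)$ by Lemma \ref{lem:spread}. Thus $\cJ$ is fully faithful.

For the same reason, a submodule $W\subset\Vl$ has $W_\omega=\mathfrak av$ for a right ideal $\mathfrak a$ of $\ha$. Write $\mathfrak a=\epsilon\ha$ with $\epsilon$ idempotent. Lemma \ref{lem:spread}, applied to $W\to\Vl/\epsilon\Vl$ and to $\epsilon\Vl\to\Vl/W$, gives $W=\epsilon\Vl=\cJ(\epsilon\ha)$. Hence $\cJ$ is essentially surjective.

(3) For each $p$, choose a rearrangement $v^{(p)}$ of $v_1\ot\cdots\ot v_\ell$ with $v_1$ in position $p$. Since $\ell<\ka$, the tensor $A_pv^{(p)}$ is regular up to sign. By \eqref{eq:regular} there is a unique right linear operator $X_p$ on $M$ with
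\[
e_0(w\ot v^{(p)})=wX_p\ot A_pv^{(p)}.
\]
This equation is a case of \eqref{eq:affine}, which proves the uniqueness and the assertion about morphisms.

Define $Z:M\ot_\C\Vl\to\cJ(M)$ by $Z(w\ot v)=e_0(w\ot v)-\sum_pwX_p\ot A_pv$. The element $e_0$ supercommutes with $f_i$ for $i\in I$, and with $e_i$ for $1<i<\ka-1$. So does each $A_p$, being the coefficient of $\xi_p$ in the action of $e_0$ on $V(\bm\xi)$. Hence so does $Z$. By construction $Z$ kills each $M\ot v^{(p)}$. By \eqref{eq:swap} with $1<i<\ell$, it kills the whole weight space $\omega$. Lemma \ref{lem:spread} gives $Z=0$.

The same argument applies to $f_0$ after reversing the order of $1,\dots,\ka$ and exchanging the roles of $e_i$ and $f_{\ka-i}$, both here and in Lemma \ref{lem:spread}. It gives operators $X'_p$ with $f_0(w\ot v)=\sum_pwX'_p\ot B_pv$.

Now expand $e_0(wg_i\ot v^{(p)})=e_0(w\ot R_iv^{(p)})$ and use \eqref{eq:regular}. For $p\ne i,i+1$ we get $g_iX_p=X_pg_i$. For $p=i$ we have $A_iR_iv^{(i)}=0$, so $A_{i+1}R_iv^{(i)}=R_i^{-1}A_iR_i^2v^{(i)}=R_i^{-1}A_iv^{(i)}$. We get $g_iX_i=X_{i+1}g_i^{-1}$. This proves \eqref{eq:aha}.

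Finally, $[e_0,f_0]$ acts as $(t_0-t_0^{-1})/(q-q^{-1})$ both on $\cJ(M)$ and on $V(\bm\xi)$. The latter shows that $[A_p,B_{p'}]=0$ for $p\ne p'$. Subtracting the relation at $\xi_1=\dots=\xi_\ell=1$ from the relation on $\cJ(M)$ gives
\[
\sum_{p,p'}\Big(w(X'_{p'}X_p-1)\ot A_pB_{p'}v-s_1s_\ka\,w(X_pX'_{p'}-1)\ot B_{p'}A_pv\Big)=0.
\]
Take $v$ regular. If $v$ has $v_1$ in position $p$ and no factor $v_\ka$, we obtain $X_pX'_p=1$. If it has $v_\ka$ in position $p$ and no factor $v_1$, we obtain $X'_pX_p=1$. If it has $v_1$ in position $p$ and $v_\ka$ in position $p'$, we then obtain $X'_{p'}X_p=X_pX'_{p'}$. So the $X_p$ are invertible and commute, and \eqref{eq:affine} holds.
\end{proof}

\end{document}
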